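# The complexity of packing rectangles and disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Miltzow and Seiferth proved that packing convex polygons into a square is ∃ℝ-complete. They left open the cases of rectangles under rigid motions and of convex curved pieces, such as disks, under translations. We prove that packing rectangles into a square is ∃ℝ-complete. We also prove that translational packing of convex pieces bounded by segments and circular arcs is complete for NP^PosSLP. In particular, disk packing lies in this class.

## 1. Introduction

Input numbers are binary rationals and reductions are polynomial-time many-one. We write "poly" for a quantity bounded by a polynomial in the input size.

**Previous results.** Abrahamsen, Miltzow and Seiferth [1] proved that packing into a square is ∃ℝ-complete in two settings: convex polygons with at most seven corners under rigid motions, and non-convex curved pieces under translations. Translational packing of polygons is in NP. They asked about two remaining cases:

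1. rectangles under rigid motions;
2. convex curved pieces, in particular disks, under translations.

To my knowledge, the best bounds for both were NP-hardness [4, 6] and membership in ∃ℝ, which lies in the counting hierarchy [9, 11]. The hardness theorem of Miltzow and Schmiermann [10] needs both convex and concave constraints, and the second case supplies only concave ones. For this reason [1] suggested that it might be in NP.

PosSLP asks whether a circuit over {1, +, −, ×} computes a positive integer. By [3], NP^PosSLP is the class decided in polynomial time by machines that guess bits and perform exact rational arithmetic and comparisons at unit cost. We have NP ⊆ NP^PosSLP ⊆ ∃ℝ, and the compendium [12] records the conjecture that the second inclusion is an equality. Kamata, Oka and Uno [8] recently placed a polygon assembly problem between NP and ∃ℝ in terms of sums of square roots.

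**New results.**

**Theorem 1.** Deciding whether given rectangles can be packed into a given square by translations and arbitrary rotations is ∃ℝ-complete. This holds even if all side lengths of the pieces are within a constant factor of each other.

**Theorem 2.** Given a box $B\subset\mathbb R^n$ and polynomials $h_j$ of degree at most two that are all convex or all concave, deciding whether some $x\in B$ satisfies all $h_j(x)\ge0$ is in NP^PosSLP. For convex $h_j$ the problem is NP^PosSLP-complete.

**Theorem 3.** Translational packing into a polygon of convex pieces bounded by segments and circular arcs is NP^PosSLP-complete. Hardness holds for a square container whose pieces are convex polygons and congruent disks.

Arcs are given by rational centres, radii and endpoints. Since an integer $a$ is nonpositive exactly when $1-a>0$, PosSLP ∈ NP implies NP^PosSLP = NP. This gives the following.

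**Corollary 4.** The problem of Theorem 3 is in NP if and only if PosSLP is. It is ∃ℝ-complete if and only if ∃ℝ = NP^PosSLP. Packing disks into a square is in NP^PosSLP, so it is not ∃ℝ-hard unless ∃ℝ = NP^PosSLP.

I do not prove a matching lower bound for disks alone. Also, the reductions use numbers with polynomially many bits, whereas [1] proves strong hardness.

**Borrowed ideas.** Working at a doubly exponentially small scale comes from [10]. The chord rule and the keys used below adapt the alignment segments and fingerprints of [1]. The graphs of a tiling go back to [5]. The step in Lemma 8 is a variant of stabilized sequential quadratic programming [15].

## 2. Two standard facts

**Fact A** (from [7, Theorem 1]). If a rational system of inequalities $h_j\ge0$ of degree at most two has no solution in a rational box, then neither has the system $h_j\ge-2^{-2^K}$, for an explicit $K=$ poly.

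**Fact B** (Farkas' lemma and Hoffman's bound; see [13, Chapter 10]). For a rational system $Mt\ge b$ there is an $L$, polynomial in its size, with the following property. If $t$ violates each inequality by at most $\varepsilon\le2^{-L}$, then $t$ is within $2^L\varepsilon$ of an exact solution.

## 3. Rectangles: proof of Theorem 1

Membership in ∃ℝ is in [1]. For hardness we build a tiling that can be assembled in essentially one way, and then perturb it so that certain rectangles act as levers. In this section $O(\cdot)$ hides absolute constants.

### 3.1 Wire systems

A *wire function* of sign ± is an increasing function near 0 with
$$F_\pm(s)=s\pm5s^2+O(s^3).$$
A *wire system* has variables $s_v\ge0$ and inequalities
$$c+\sum_{u\in I}F(s_u)\le\sum_{v\in J}F^{-1}(s_v).\tag{1}$$
Here $I,J$ are multisets of bounded size, and each term has its own wire function of prescribed sign. Some right-hand terms are *marked*, at most one per variable. Fix a constant $C$. A *weak solution* satisfies (1) with each unmarked right-hand term replaced by $s_v+Cs_v^2$.

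We reduce from ETR-INV, which is ∃ℝ-complete [2]. It asks for values in $[1/2,2]$ satisfying equations of the forms $x=1$, $x+y=z$ and $xy=1$.

**Lemma 5.** From an ETR-INV instance one can compute a wire system with constants $c\in\{0,\pm\tau\}$, in which every variable occurs on a right-hand side, such that the following holds for all $\tau>0$ below an absolute constant and all choices of wire functions.

- A yes-instance gives a solution with all values $O(\tau)$.
- A no-instance gives no weak solution with all values below an absolute constant.

*Proof.* For sums $A,B$ of variables and $\tau$, write $A\preceq B$ for the corresponding inequality (1) with all signs negative. Since $F_-(s)\le s\le F_-^{-1}(s)$, it follows from $A\le B$. In a small weak solution it implies $A\le B(1+O(B))$. We express a linear equation by two such inequalities.

To express $y=10x^2$, take a large constant $k$ and new variables satisfying
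$$x\preceq z_1\preceq\dots\preceq z_k,\qquad F_+(z_k)\le F_+^{-1}(z_k)+F_-^{-1}(y),$$
$$z'_k\preceq\dots\preceq z'_1\preceq x,\qquad F_-(y)+F_-(z'_k)\le F_-^{-1}(z'_k).$$
In the last inequality of each line, mark the right-hand term in $z_k$ or $z'_k$. We have $F_\pm(z)-F_\pm^{-1}(z)=\pm10z^2+O(z^3)$, so a small weak solution has $y=10x^2(1\pm O(x))$.

Conversely, suppose $y=10x^2$ and make both chains tight. Up to $O_k(x^3)$, we get $z_k=x-10kx^2$ and $z'_k=x+10kx^2$. This gains $200kx^3$ in each final inequality, which absorbs its cubic error when $k$ is large.

Now impose $t_0=\tau$ and $t_{i+1}=10t_i^2$ for $i<K$, and put $t=t_K$. Represent each ETR-INV variable $x$ by $X=tx$, with $t\preceq X+X$ and $X\preceq t+t$. The linear equations become $X=t$ and $X+Y=Z$. The equation $xy=1$ becomes
$$S=X+Y,\qquad \hat S=\hat X+\hat Y+\hat t+\hat t,$$
where $\hat V=10V^2$. A solution of the instance gives a solution of this system.

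In a small weak solution, $\tau/2\le t_0\le2\tau$ and $5t_i^2\le t_{i+1}\le20t_i^2$. Hence $0<t\le2^{-2^K}$. The numbers $X/t$ satisfy the ETR-INV constraints up to $O(t)$. For suitable $K=$ poly, Fact A gives an exact solution. ∎

### 3.2 A tiling that cannot be rearranged

Let $N$ be large and even. Call $(i,j)\in\{0,\dots,N\}^2$ even or odd according to $i+j$. Give each even point a number $x_{ij}$ and each odd point a number $y_{ij}$. The default values are $x_{ij}=i$ and $y_{ij}=j$, and the values 0 and $N$ are never changed.

The cell $(i,j)=[i,i+1]\times[j,j+1]$ has a left and a right even corner, and a bottom and a top odd corner. Their four numbers define a rectangle. As long as all widths and heights are positive, these rectangles tile $[0,N]^2$. Each interior even point gives a vertical segment with two rectangles on either side, and each interior odd point gives a horizontal one.

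Merge the two rectangles at each non-corner even point of the top and bottom boundary. Do the same at each odd point of the left and right boundary. Call the result a *weave*. Its tiles inherit rows and columns from the grid.

A weave is *generic* if no nontrivial combination of the numbers at interior points, with integer coefficients in $[-4,4]$, is an integer. In a generic weave no four tiles meet at a point.

**Lemma 6.** Up to symmetries of the square, the tiles of a generic weave have only one axis-parallel packing into $[0,N]^2$, even if quarter turns are allowed.

*Proof.* Any packing is a tiling. Along a horizontal line in general position, the widths of the unturned tiles and the heights of the turned tiles add up to $N$. Each interior segment of the weave borders at most four tiles. By genericity all interior numbers cancel in this equation, so the sum of widths is a multiple of $N$. The line therefore meets only turned or only unturned tiles. The same holds for vertical lines. After a symmetry of the square, no tile is turned.

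For a tiling with $n$ tiles, let $G$ be the graph whose vertices are the maximal vertical segments, including the two walls. Its edges are the tiles, directed from left to right. Let $\mathcal W\subset\mathbb R^n$ be the space of potential differences on $G$. It contains the vector of widths and is cut out by the cycle equations of $G$, whose coefficients are $0,\pm1$. Define $\mathcal H$ similarly from the horizontal segments.

Counting corners shows that there are at most $n-1$ interior maximal segments, with equality if no four tiles meet. Thus $\dim\mathcal W+\dim\mathcal H\le n+1$, with equality for the weave.

Let primes refer to another tiling. By genericity, a cycle equation of $G'$ holds on all of $\mathcal W$. So $\mathcal W\subseteq\mathcal W'$, and likewise $\mathcal H\subseteq\mathcal H'$. The dimension count forces equality. Hence $G$ and $G'$ have the same signed cycles.

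For the weave, $G$ is a simple plane graph. Its inner faces are the triangles and quadrilaterals around interior odd points. Its outer face is the cycle through the two walls and the bottom and top tiles. Any two faces meet in nothing, one vertex or one edge, so $G$ is 3-connected.

By Whitney's theorem [14], a 3-connected graph is determined by the edge sets of its cycles, so $G'=G$. Any two edges lie on a common cycle, so the directions all agree or are all reversed. This determines all $x$-coordinates up to reflection. The same argument applies to the $y$-coordinates. ∎

**Lemma 7.** Consider a generic weave with poly-bit coordinates and side lengths in $[1/200,3]$, and fix $\eta>0$. Change all side lengths by $O(\gamma)$, where $\gamma\le2^{-\mathrm{poly}}$ is small enough. Then in every packing by rigid motions, after a symmetry of the square, every piece is within $\eta$ of its tile.

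*Proof.* Let $n$ be the number of tiles. The uncovered area is at most some $\sigma=O(n\gamma)$.

Take two edges of pieces or walls that form an angle $\alpha$. Let $Y$ be the set of heights at which they are consecutive on a horizontal line, with only uncovered space between them. Their horizontal distance is affine in the height, with slope at least $|\sin\alpha|$ in absolute value. So $|\sin\alpha|\,|Y|^2/2\le\sigma$.

Pairs with $|\sin\alpha|>\sqrt\sigma$ therefore occur at a set of heights of total measure $O(n^2\sigma^{1/4})<1/400$. Every piece is met by a horizontal line outside this set. Following that line from the left wall shows that the piece is within angle $O(n\sqrt\sigma)$ of being axis-parallel.

Each piece thus contains an axis-parallel rectangle whose sides match those of its tile, possibly turned, up to $O(n\sqrt\sigma)$. Choose a separating direction for each pair of these rectangles. Their positions nearly satisfy a linear system whose exact solutions are packings of the tiles. Apply Fact B and Lemma 6. ∎

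### 3.3 The construction

Take the system of Lemma 5. Give each inequality a row and each term a column. Give each variable two adjacent rows, an upper row $U$ and a lower row $D$. All other rows and columns are *static*.

Apart from the pairs $U,D$, keep the non-static rows and columns at least 50 from each other and from the boundary. Inequality rows, rows $D$ and term columns get even indices. From left to right, place the marked terms, then the other right-hand terms, then the left-hand terms.

**Levers.** Each term column contains a *source lever* and a *target lever*. For a left-hand term, the source is in row $D$ of its variable and the target is in the row of its inequality. For a right-hand term the positions are exchanged.

To make a source lever in cell $(i,j)$, use coordinates centred in that cell and set
$$x_{ij}=-\tfrac w2,\quad x_{i+1,j+1}=\tfrac w2,\quad y_{i+1,j}=-\tfrac h2,\quad y_{i,j+1}=\tfrac h2,\quad y_{i-1,j}=\tfrac a2,\quad y_{i+2,j+1}=-\tfrac a2 .$$
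The lever is a $w\times h$ tile. Its left neighbour touches it at heights $[a/2,h/2]$ and its right neighbour at heights $[-h/2,-a/2]$. Call these neighbours its *rods*. Its top left and bottom right corners lie in the interiors of sides of its upper and lower neighbours. Tiles in other rows only gain height, and tiles in other columns only gain width.

A target lever is the same pattern turned counterclockwise by 90°. Its upper rod lies to the right of its centre.

Put
$$P(\theta)=a\tan\theta-w(\sec\theta-1),\qquad Q(\theta)=w\sin\theta-h(1-\cos\theta).$$
Then $Q(P^{-1}(p))=\lambda p+\mu p^2+O(p^3)$, where $\lambda=w/a$ and $\mu=(\lambda w-h)/(2a^2)$. We use these values:

| lever | $a$ | $w$ | $h$ | $\lambda$ | $\mu$ |
|---|---|---|---|---|---|
| source | 0.5 | 0.1 | 0.52 | 1/5 | −1 |
| target, sign − | 0.02 | 0.1 | 0.5 | 5 | 0 |
| target, sign + | 0.02 | 0.1 | 0.3 | 5 | 250 |

With subscripts for source and target, $F=Q_tP_t^{-1}Q_sP_s^{-1}$ satisfies $F(p)=p\pm5p^2+O(p^3)$. This is the wire function of the term.

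**Bridges.** Take an even point $(i,j)$ between two static columns. Raising $y_{i+1,j}$ by $1/4$ makes the tile north-west of the point touch the tile south-east of it. Call this a *bridge* from the upper row to the lower row. Lowering $y_{i+1,j}$ by $1/4$ gives a bridge from the lower row to the upper row.

About ten columns to either side of each lever in a row $D$, put a bridge:

- for a target, from the static row below to $D$ on the left, and from $D$ to $U$ on the right;
- for a source, from $U$ to $D$ on the left, and from $D$ to the static row below on the right.

The stretch of $D$ between the two bridges is a *tap*. The leftmost lever of $D$ is a target. About five columns to its right, add a bridge from $U$ to the static row above, called the *stop*.

**Genericity.** Give each lever a small parameter $t$, and replace its $a$ by $a+t$. Reset $w=\lambda a$ and $h=\lambda^2a-2\mu a^2$, so that $\lambda$ and $\mu$ are unchanged. These three lengths determine three of the lever's six coordinates from the other three. Perturb every remaining interior coordinate by its own parameter. If there are $m$ parameters, let them be $\varepsilon^{m+1},\dots,\varepsilon^{2m}$ with $\varepsilon=10^{-6}$.

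The parameters and their squares are distinct powers of $\varepsilon$, and all other numbers involved have bounded size and bounded denominators, apart from the integer grid offsets. So a combination with coefficients in $[-4,4]$ can be an integer only if every power cancels. For the coefficients $k_a,k_w,k_h$ of a lever's dependent coordinates, up to signs, this means one of the following:

- $\mu\ne0$, $k_h=0$ and $k_a+\lambda k_w=0$;
- $\mu=0$ and $k_a+5k_w+25k_h=0$.

In both cases all three vanish. Then all other coefficients vanish too, so the weave is generic.

**Gaps.** A *contact* is a segment shared by two tiles, or by a tile and a wall. The following contacts get gap 0 and are called *tight*:

- wall contacts and bridges;
- contacts between consecutive tiles of a column;
- contacts between consecutive tiles of a tap, or of a row other than a row $D$.

There are two exceptions, both placed away from levers and the boundary. In each row $U$, one contact to the right of all taps gets gap $\gamma$. In the row of an inequality (1), one contact gets gap $-c$. All remaining contacts get gap $\gamma$.

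The contacts along a maximal segment form a tree. We can therefore realize all gaps by shifting tile sides, while keeping one chosen side on each segment fixed. Keep the walls, the sides of the levers, and the rod sides at $\pm a/2$ fixed. The resulting *reference rectangles* are the pieces.

Choose $\gamma=2^{-\mathrm{poly}}$ small enough for Lemma 7 and much smaller than the distance between any two disjoint tiles. Choose $\tau$ to be a small constant multiple of $\gamma$.

### 3.4 A packing gives a weak solution

By Lemma 7, we may assume each piece is within a small constant of its tile. Measure displacements from the reference rectangles. We use the *chord rule*: a line crossing two opposite sides of a rectangle cuts a chord at least as long as their distance, with equality only if it is perpendicular to them.

The midline of a static row crosses all its pieces, whose widths sum to $N$. These pieces are therefore upright and have no horizontal displacement. Likewise, pieces in static columns are upright and have no vertical displacement. Along a lever-free stretch of tight contacts, the displacements of the upright pieces in the direction of the stretch are nondecreasing. Across a tilted piece this follows from the chord rule.

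**Levers.** Suppose a source lever is turned clockwise by $\theta$. Its rods lie in static columns, so their inner corners stay at heights $\pm a/2$. The lever's left side at height $a/2$ and its right side at height $-a/2$ are $w\sec\theta-a\tan\theta$ apart horizontally. Hence the rods approach each other by at most $P(\theta)$.

The lever's top left and bottom right corners are $h\cos\theta+w\sin\theta$ apart vertically. Apply the chord rule to vertical rays from these corners. The nearest pieces above and below that lie in static rows move apart by at least $Q(\theta)$. The midline of the column shows that they also move apart by at least 0. Both bounds therefore remain valid with $\theta$ replaced by $\max(\theta,0)$, and we assume $\theta\ge0$.

The same analysis applies to a target lever, with angle $\varphi\ge0$, if its rods are upright and have no horizontal displacement. This covers targets in inequality rows. It also covers the leftmost target of each row $D$, by the chord rule in $U$ between the left wall and the stop. For these terms the tight column gives $Q_s(\theta)\le P_t(\varphi)$. With $p=P_s(\theta)$ and $r=Q_t(\varphi)$, this says
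$$F(p)\le r.\tag{2}$$

**Variables.** Let $s_v\ge0$ be the displacement of row $U$ of variable $v$ in a static column between the right-hand and left-hand terms. The taps give $r\le s_v$ for each right-hand term in $v$, and $s_v\le p$ for each left-hand term. By (2), left-hand terms have $r\ge F(s_v)$ and marked terms have $p\le F^{-1}(s_v)$.

For any other right-hand term, the upper rod of the target lies in $U$. It is between two upright pieces whose displacements are in $[0,s_v]$. Two horizontal lines a constant distance apart cross all three pieces, so the rod's near-vertical sides are within $O(s_v)$ of their reference lines. A vertical line at offset $a/2+O(s_v)$ therefore crosses the rod's top and bottom and meets the static piece above it.

Use this line in place of the rod's corner. It gives $Q_s(\theta)\le P_t(\varphi)+O(s_v\varphi)$. Since $r\le s_v$, we obtain $p\le s_v+Cs_v^2$.

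**Inequalities.** The row of an inequality gives $c+\sum r\le\sum p$, summed over its targets and sources respectively. Together with the bounds above, this shows that $(s_v)$ is a small weak solution.

### 3.5 A solution gives a packing

Take a solution with values $O(\tau)$. For each term choose $\theta,\varphi\ge0$ with $Q_s(\theta)=P_t(\varphi)$. Take $p=s_v$ for left-hand terms and $r=s_v$ for right-hand terms. Translate the non-lever pieces as follows.

- In a term column, the vertical displacement jumps by $Q_s(\theta)$ at the source and by $-P_t(\varphi)$ at the target.
- In an inequality row, the horizontal displacement jumps by $r$ at targets and by $-p$ at sources. The jump at the special contact makes the total zero. By (1) this jump is at least $c$.
- A row $U$ has displacement $s_v$ from its first bridge coming from $D$ up to its contact of gap $\gamma$.
- In a tap, the half bridged to $U$ has displacement $s_v$.

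All other displacements are zero.

Turn each lever by its angle. Place it so that it touches the inner corners of its rods and its two extreme corners touch its other two neighbours. Its sides recede from the rods, so there is no overlap. If an upper rod in $U$ is displaced, place the lever as if it were not. That rod moves to the right, away from the lever's centre, which only increases the clearance.

All other tight contacts hold by construction. Every motion is $O(\tau)$, so the contacts of gap $\gamma$ stay open and disjoint tiles give disjoint pieces. With Lemma 5, this proves Theorem 1. ∎

## 4. The upper bounds

### 4.1 Membership in Theorem 2

A solution may need exponentially many bits of precision. We show that polynomially many guessed bits suffice to steer a Newton-type iteration to it.

**Setup.** Scale the box to $[-1,1]^n$ and include its inequalities among the $h_j$. By Fact A there is an $\varepsilon=2^{-2^{\mathrm{poly}}}$ such that, with $g_j=h_j+\varepsilon$, the instance is feasible exactly when
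$$\Omega=\{x: g_j(x)>0\text{ for all }j\}$$
is nonempty. Append the polynomial $5n\pm|x|^2$, with the same convexity as the others. This does not change $\Omega$. Let $m$ be the number of polynomials.

The machine computes a point and accepts if it lies in $\Omega$. It remains to show that some guesses succeed on a feasible instance.

Let $x^*$ maximize $\prod g_j$ on $\Omega$. The product is at least $\varepsilon^m$ and each factor is at most $2^{\mathrm{poly}}$. So we can guess, by their exponents, powers of two $s_j$ with $1\le g_j(x^*)/s_j\le2$. We compute them by repeated squaring.

Let $G_j=\pm g_j/s_j$, with the common sign that makes all $G_j$ convex. Write
$$G(x^*+v)=c+Av+Q(v),$$
where the components $Q_j$ are positive semidefinite quadratic forms. We have $1\le|c_j|\le2$, so it suffices to find $y$ with $|G(y)-c|<1$. Stationarity of $x^*$ gives
$$A^T\lambda^*=0,\qquad \lambda^*_j=1/|c_j|\in[\tfrac12,1].$$

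The form $\sum Q_j$ is known and positive definite. By an $LDL^T$ decomposition and further guessed powers of two, change coordinates so that
$$|v|^2\le\sum_jQ_j(v)\le4|v|^2 .$$
In the new coordinates $|x^*|\le2^{2^{\mathrm{poly}}}$.

We maintain a point $x=x^*+v$ and a power of two $\delta\ge|v|$, starting from $x=0$. The Jacobian of $G$ at $x$ is $J=A+E$, and Cauchy–Schwarz gives
$$\|Ew\|_1\le8\delta|w|\quad\text{for all }w.\tag{3}$$

We can always halve $\delta$ by guessing a point of $(\delta/2n)\mathbb Z^n$ near $v$. When $\delta$ is far from the singular values of $A$, we can do much better.

**Lemma 8.** Suppose $\delta\ge m$, $k\ge32$, and $A$ has no singular value in $(\delta/k,\delta k^3)$. With poly guessed bits and operations we can compute $x'$ with $|x'-x^*|\le16\delta/k$.

*Proof.* Put $\theta=\delta k$ and $\beta=\delta/k$. Guess $\tilde\lambda$ with $|\tilde\lambda-\lambda^*|\le1/8$, and set
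$$R=(I+\theta^{-2}JJ^T)^{-1},\qquad\lambda=R\tilde\lambda .$$
We have $\|R\|\le1$, $\|RJ\|\le\theta/2$ and $I-R=\theta^{-2}RJJ^T$. By (3), $|J^T\lambda^*|=|E^T\lambda^*|\le8\delta$. Hence
$$|\lambda-\lambda^*|\le\tfrac18+\tfrac4k\le\tfrac14,$$
and every $\lambda_j$ lies in $[1/4,5/4]$. Using $J^TR=(I+\theta^{-2}J^TJ)^{-1}J^T$, we also get
$$|A^T\lambda|\le|J^TR(\tilde\lambda-\lambda^*)|+|J^TR\lambda^*|+|E^T\lambda|\le\tfrac{\theta}{16}+8\delta+10\delta\le\theta .$$

Write $\lambda=z+z'$, where $z$ is the projection onto the left singular vectors of $A$ with singular value at least $\delta k^3$. Then $|z|\le\theta/(\delta k^3)=k^{-2}$. All other singular values are at most $\beta$, and $A^T\lambda^*=0$. Therefore $|A^Tz'|\le\beta|\lambda-\lambda^*|\le\beta/4$.

Let $\ell(y)=G(x)+J(y-x)$. By solving a linear system, compute the minimizer $x'$ of the strictly convex quadratic
$$\lambda^TG(y)+\theta^{-2}|\ell(y)|^2 .$$
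Put $e=x'-x^*$, $\ell=\ell(x')$ and $r=\ell(x^*)=c-Q(v)$. Then $|r|\le5\delta^2$. Also $\lambda^TQ(e)\ge|e|^2/4$, because all the forms have the same sign. Comparing the objective at $x'$ and at $x^*$ gives
$$\lambda^TAe+\tfrac14|e|^2+\theta^{-2}|\ell|^2\le25\beta^2 .$$
Since $Ae=\ell-r-Ee$,
$$|\lambda^TAe|\le k^{-2}\big(|\ell|+5\delta^2+8\delta|e|\big)+\tfrac\beta4|e|\le\theta^{-2}|\ell|^2+\tfrac{21}4\beta^2+\tfrac\beta2|e| .$$
Together these give $|e|^2\le121\beta^2+2\beta|e|$, so $|e|\le16\beta$. ∎

**Counting steps.** The number $d=\log_2\delta$ must fall from $2^{\mathrm{poly}}$ to below $\log_2m$. The logarithms of the singular values of $A$ cut this range into at most $n+1$ intervals.

In an interval $[a,b]$, guess
$$\log_2k=\lfloor\min(d-a,(b-d)/3)\rfloor .$$
Use Lemma 8 if $k\ge32$, and halve $\delta$ otherwise. Each step lowers $d$ by at least a constant times $1+\min(d-a,b-d)$. So $b-d$ first grows geometrically, and then $d-a$ shrinks geometrically. The interval is crossed in $O(\log(2+b-a))=$ poly steps.

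**Last step.** Halve further until $\delta\le1/16$, and guess $\tilde c$ within $1/16$ of $c$. Let $y$ minimize $|\ell(y)-\tilde c|^2+|y-x|^2$. The value at $x^*$ is below $1/64$, so both norms are at most $1/8$ at $y$. Since $G(y)=\ell(y)+Q(y-x)$,
$$|G(y)-c|\le\tfrac18+\tfrac1{16}+\tfrac1{16}<1 .\qquad∎$$

### 4.2 Membership in Theorem 3

Enclose the container in a box, triangulate the rest of the box, and treat the triangles as fixed pieces. Containment in the box is linear in the translations.

Let two pieces have support functions $H_1,H_2$ and translations $t_1,t_2$. They are interior-disjoint exactly when some unit vector $u$ satisfies
$$u\cdot(t_2-t_1)\ge H_1(u)+H_2(-u).$$
The directions split into polynomially many rational cones of angle less than $\pi$. On each cone the right side equals $u\cdot c+r$, with $c$ and $r\ge0$ rational. Put $d=t_2-t_1-c$. A cone contains a suitable $u$ exactly when one of the following holds:

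- $d$ lies in the cone and $|d|^2\ge r^2$;
- one of the cone's two generators $\nu$ satisfies $\nu\cdot d\ge0$ and $(\nu\cdot d)^2\ge r^2|\nu|^2$.

Guess a cone and a case for each pair. Every resulting constraint says that a convex polynomial of degree at most two is nonnegative, so Theorem 2 applies. ∎

## 5. Hardness for NP^PosSLP

### 5.1 Hardness in Theorem 2

**Circuits.** Every language in NP^PosSLP reduces to this question: given an arithmetic circuit with inputs in $\{0,1\}$, can all of some designated gates be made nonnegative?

Indeed, let the inputs be the machine's guesses and the oracle's answers. An arithmetized Boolean circuit computes the acceptance bit and the queries. A query is evaluated by
$$a_k=\sum_{i,j<k}\ \sum_{\circ\in\{+,-,\times\}}e_{kij\circ}\,(a_i\circ a_j),$$
where the bits $e$ describe its instructions. An answer bit $b$ for the value $a$ is checked by $b(a-1)-(1-b)a\ge0$.

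Next, represent each value as a fraction with positive denominator, and halve both numerator and denominator at each addition or subtraction. We may then assume that the constants are 0 and 1, the gates are $xy$ and $(x\pm y)/2$, and all values lie in $[-1,1]$.

**Encoding.** Represent a value $\tau$ by the complex number
$$u(\tau)=\frac{1+i\tau}{1-i\tau}$$
of modulus 1. Then $\tau=p/q$, where $p=\operatorname{Im}u$ and $q=1+\operatorname{Re}u\ge1$. All real and imaginary parts are restricted to $[-1,1]$.

An input bit is enforced by $\operatorname{Re}u+\operatorname{Im}u=1$ and $|u|^2\ge1$. Constants and the final tests $\operatorname{Im}u\ge0$ are linear.

**Division.** Let $\mathcal U$ be a bounded number of variables already forced to have modulus 1. Let $\alpha,\beta$ be complex-valued affine functions of their real and imaginary parts, known to satisfy $|\alpha|=|\beta|\ge1$. For a new variable $w$ and each $\omega\in\{\pm1,\pm i\}$, impose
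$$\operatorname{Re}\big(\omega(\beta w-\alpha)\big)+\tfrac14(|w|^2-1)+C\sum_{u\in\mathcal U}(|u|^2-1)\ge0 .\tag{4}$$
For a large constant $C$, the quadratic part is positive definite in the variables that occur.

The value $w=\alpha/\beta$ satisfies (4). Conversely, (4) gives $|w|\ge1$ and
$$|w|-1\le|\beta w-\alpha|\le\tfrac{\sqrt2}4(|w|+1)(|w|-1).$$
Since $|w|\le\sqrt2$, the factor $\frac{\sqrt2}{4}(|w|+1)$ is less than 1. So $|w|=1$ and $w=\alpha/\beta$.

**Gates.** For a gate with inputs $u_1,u_2$, first force $u_1/u_2$ and $u_1/\bar u_2$. The products $p_1p_2$, $p_1q_2$, $q_1p_2$ and $q_1q_2$ are affine in the real and imaginary parts of these four variables. So the gate's value is $p/q$ with $p,q$ affine and $q=q_1q_2\ge1$. One more division forces its code $(q+ip)/(q-ip)$. This proves hardness in Theorem 2. ∎

By completing squares, each nontrivial quadratic constraint above takes the form
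$$\sum_jd_j\,\ell_j(x)^2\ge1,\tag{5}$$
with $\ell_j$ affine and $d_j>0$, all rational.

### 5.2 Reduction to a single circle

**Lemma 9.** From the system above one can compute a system with constraints
$$\sum_{v\in I}x_v\ge c,\qquad\sum_{v\in I}x_v\le c,\qquad(x_v+\tfrac35)^2+(x_w+\tfrac45)^2\ge1 .$$
Only the constants $c=O(\tau_0)$ depend on a small rational parameter $\tau_0>0$. A yes-instance gives a solution with all $|x_v|\le2^{\mathrm{poly}}\tau_0$. A no-instance gives no solution with all $|x_v|$ below an absolute constant.

*Proof.* We first allow arbitrary rational linear constraints, together with constraints $|z|\ge1$ on complex quantities near 1.

**Exact squaring.** For nonreal $p$ and real $\tau$, let $m_p=(1-\bar p\tau)/(1-p\tau)$. This has modulus 1, with $m_i=u(\tau)$ and $m_{-i}=\overline{u(\tau)}$. Partial fractions give, for $p\ne q$,
$$m_pm_q=1+\frac{p-\bar q}{p-q}(m_p-1)+\frac{q-\bar p}{q-p}(m_q-1).\tag{6}$$

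Suppose a variable is forced to equal $u(\tau)$, and let $q=\pm(1+i)/2$. Introduce $z$ with $|z|\ge1$. For both $p=i$ and $p=-i$, require that the right side of (6), with $z$ in place of $m_q$, has modulus at least 1.

The value $z=m_q$ satisfies these three constraints. For $z=m_q+e$ they read
$$2\operatorname{Re}(\bar\omega\kappa e)+|\kappa e|^2\ge0,\qquad\kappa\in\{1,\,-1+2i,\,(-1-2i)/5\},$$
where each $\omega$ is $1+O(\tau)$. The three numbers $\kappa$ positively span the plane. For small $\tau$ and $e$, this forces $e=0$.

Thus $m_q$ and $m_{-q}$ are forced. Their product is $u(\tau^2/2)$, and by (6) it is affine in them. Starting from the constant $u(\tau_0)$, we therefore force all $u(\tau_j)$ with $\tau_{j+1}=\tau_j^2/2$.

**Scaling.** Let $\eta=\tau_K\le2^{-2^K}$, and put
$$S=\operatorname{Im}u(\tau_K),\qquad T=\big(1-\operatorname{Re}u(\tau_K)\big)-8\big(1-\operatorname{Re}u(\tau_{K+1})\big).$$
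Direct calculation gives $S=2\eta/(1+\eta^2)$ and $S^2/2-4\eta^4\le T\le S^2/2$.

Replace the variables $x$ of Section 5.1 by $X=Sx$. Their linear constraints, including the box, become linear in $(X,S)$. So do the quantities $L_j=S\ell_j(x)$. Replace (5) by
$$|1-y_j+iL_j|\ge1,\qquad\sum_jd_jy_j\ge T .$$
For small values the first constraint says $y_j\le1-\sqrt{1-L_j^2}$. This bound lies between $L_j^2/2$ and $L_j^2(1+L_j^2)/2$.

A solution of the old system therefore gives a solution of the new one. Conversely, a small solution of the new system gives a point $X/S$ that satisfies the linear constraints exactly and (5) up to $2^{\mathrm{poly}}\eta^2$. For suitable $K=$ poly, Fact A gives an exact solution.

**Normal form.** Subtract 1 from the complex variables near 1. Then only the equations fixing $u(\tau_0)-1$ are inhomogeneous. For each constraint $|1+\zeta|\ge1$, introduce $x_v+ix_w=\frac{3+4i}5\zeta$. Finally, remove general coefficients by introducing negatives, copies and repeated doublings of variables. ∎

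### 5.3 Hardness in Theorem 3

**The tiling.** Take an $N\times N$ grid of unit cells. Give each variable of Lemma 9 a block of consecutive rows, one for each occurrence. Merge the block's cells in the middle column into one tile, its *bar*.

Give each constraint a column. The "≤" constraints go to the right of the middle, and the others to the left. Leave the boundary rows and columns unused, as well as the two columns next to the middle.

For each occurrence, cut the cell in its row and its constraint's column along the diagonal from north-west to south-east. The exception is the occurrence of $x_v$ in a circle constraint. There, viewing the cell as $[0,1]^2$, join $o=(8/25,9/25)$ to $(0,0)$, $(0,1)$ and $(1,0)$. This gives a left tile, a bottom tile and a north-east tile $W$.

At each interior grid point where all four grid edges are present, cut out a convex polygon, its *key*. The key has one vertex on each incident edge, at distance about $1/10$. Choose these rational vertices so that each key side is parallel to no other side in the tiling, except the side it touches.

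All tiles are now convex, and any two that meet share a segment.

**Uniqueness.** These tiles have only one translational packing in the square. Any packing is a tiling, so each key side must be covered by its unique parallel partner, which has the same length. A key and its neighbours are therefore translated by the same vector. All tiles are connected through keys, so all translations are equal, and hence zero.

**The pieces.** Choose $L=$ poly large enough for the uses of Fact B below. It depends only on the tiling. Put $\rho=2^{-2L}$ and $\gamma=2^{-2L}\rho$.

In each circle cell, use coordinates centred at $o$. Truncate the left tile to $x\le-8\rho/5$ and the bottom tile to $y\le-9\rho/5$. This opens the hole
$$\{x\ge-8\rho/5,\ y\ge-9\rho/5\}\setminus W,$$
where near $o$ the tile $W$ is the wedge spanned by $(-1,2)$ and $(17,-9)$. Add one disk of radius $\rho$ for each hole.

The following contacts remain tight:

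- the diagonal cuts;
- the contacts along each occurrence row, between the bar and the wall on its constraint's side;
- the contacts along each constraint column, including the walls.

As an exception, the top wall contact of a linear constraint gets gap $-\rho c$ for "≥" and $\rho c$ for "≤". Open every other contact by a distance between $\gamma/2$ and $\gamma$, by moving one side inward. Never move a vertical side of a bar or a side of $W$ through $o$.

Finally choose $\tau_0=2^{-\mathrm{poly}}$ so small that the constants $c$ and the intended values $|x_v|$ are far below $\gamma/(N\rho)$.

**Every packing is close to the tiling.** Each polygonal piece contains a copy of its tile shrunk by a factor $1-O(\rho)$. Two interior-disjoint convex polygons are separated by a line through a side of one of them. So the translations nearly satisfy a linear system whose exact solutions are packings of the tiles. By Fact B and uniqueness, all translations are at most $2^L\rho$.

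Consequently, each contact with unit normal $\nu$ gives an inequality $\nu\cdot(t'-t)\ge-\gamma$, where walls have translation 0. The homogeneous system $\nu\cdot(t'-t)\ge0$ has only the zero solution, because a small multiple of a solution would be a packing of the tiles. After rescaling the normals to rational vectors, Fact B improves the bound on the translations to $2^L\gamma=2^{-L}\rho$.

It follows that each disk, with its radius reduced by $\varepsilon=O(2^{-L}\rho)$, lies in a hole. Its centre is coordinatewise at least $z_0-(\varepsilon,\varepsilon)$, where $z_0=-\rho(3/5,4/5)$, and has distance at least $\rho-\varepsilon$ from $W$.

The normal cone of $W$ at $o$ is spanned by $(-2,-1)$ and $(-9,-17)$, and contains $z_0$ in its interior. So $z_0$ has distance $\rho$ from $W$. Moving up or to the right reduces the distance to $W$ at rate at least $0.4$, until it reaches zero. The centre is therefore within $O(\varepsilon)$ of $z_0$. In particular, each hole contains exactly one disk.

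**A packing gives a solution.** Let $\rho x_v$ be the horizontal displacement of the bar of $v$. In a cut cell, let $\Delta x$ be the horizontal displacement of its right piece minus that of its left piece. Define $\Delta y$ from its top and bottom pieces in the same way.

The tight row gives $\Delta x\le\rho x_v$ to the left of the bar, and $\Delta x\le-\rho x_v$ to its right. A diagonal cut gives $\Delta x+\Delta y\ge0$. In a constraint column, $\sum\Delta y$ is at most the top gap. Together these give the linear constraints.

In a circle cell, the disk lies to the right of the left piece and above the bottom piece, and it avoids the corner of $W$. Hence
$$(\tfrac35\rho+\Delta x)^2+(\tfrac45\rho+\Delta y)^2\ge\rho^2 .$$
Here $\Delta x\le\rho x_v$. The column and the diagonal cell of $x_w$ give $\Delta y\le\rho x_w$. This is the circle constraint. Since all $|x_v|\le2^{-L}$, Lemma 9 shows that we have a yes-instance.

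**A solution gives a packing.** Displace each bar by $\rho x_v$. Propagate displacements along the tight rows, and upward along the constraint columns, with equality at every tight contact below the top wall. Take $\Delta y=\rho x_w$ in circle cells. Set all other displacement components to zero.

The linear constraints ensure that the top wall contacts hold. The opened contacts hold because all displacements are far below $\gamma$. Put each disk against its two truncated pieces. Its centre lies in the normal cone at the corner of $W$, and the circle constraint puts it at distance at least $\rho$ from that corner. This is a packing, which completes the proof of Theorem 3. ∎
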